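\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem*{stat}{\name}
\newcommand{\name}{}
\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\B}{B}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\LEF}{\mathbf{LEF}}
\newcommand{\Lq}{\boldsymbol{\Lambda}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\sd}{\mathbin{\smallsetminus}}
\newcommand{\spl}{\mathbin{\triangledown}}
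\newcommand{\es}{\varnothing}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}

\title{Quasivarieties of Boolean inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20M18; 08C15; 08B15; 08B05; 20E10; 20E22}
\keywords{Boolean inverse semigroup; bias; meet; quasivariety; universal class; radical; wreath product; index; finite basis; Q-universal}

\begin{document}

\begin{abstract}
Wehrung classified the varieties of Boolean inverse semigroups, regarded as algebras called \emph{biases}, by finite sequences of varieties of groups, their \emph{radicals}. We extend this classification and determine exactly which quasivarieties it reaches:
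\begin{enumerate}[\upshape(1)]
\item The quasivarieties of biases that satisfy a nontrivial identity correspond bijectively to the finite sequences of group quasivarieties obeying a wreath product condition.
\item No other quasivariety is determined by its radicals. Each infinite sequence obeying that condition arises from continuum many quasivarieties, and these form a Q-universal lattice.
\item The proper varieties of Boolean inverse meet-semigroups correspond bijectively to the finite sequences of universal classes of groups obeying a condition on subgroups of finite index.
\end{enumerate}
We also settle the finite basis problem for finite biases, for identities and for quasi-identities.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Boolean inverse semigroups} axiomatize the systems of partial bijections in which one can form differences of domains and unions of disjoint maps. They are the algebraic side of noncommutative Stone duality \cite{Laws12,LaLe13}. Wehrung showed in \cite{WBIS} that the partial operation of orthogonal join can be traded for two total operations, so that Boolean inverse semigroups form a variety of algebras, called \emph{biases}.

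In \cite{WVar} he determined all its subvarieties. Write $\M_n(G)$ for the bias of $n\times n$ rook matrices over a group~$G$. The \emph{$n$-th radical} $\Rad_n\cC$ of a class~$\cC$ of biases consists of the groups~$G$ with $\M_n(G)\in\cC$. Call a sequence $(\cG_n\mid n\geq1)$ of classes of groups \emph{admissible} if
\begin{equation}\label{Eq:W}
G\in\cG_k\text{ and }nd\leq k\quad\Longrightarrow\quad G\wr\fS_d\in\cG_n
\end{equation}
for all positive integers $n,d,k$. Call it \emph{finite} if almost all its terms are empty, and \emph{infinite} otherwise. The main result of that paper, \cite[Theorem~10.10]{WVar}, says that $\cV\mapsto\Rad\cV=(\Rad_n\cV\mid n\geq1)$ is a bijection from the proper varieties of biases onto the finite admissible sequences of varieties of groups. We know of no later extension of that theorem.

It is natural to ask whether the same description applies to all \emph{quasivarieties}, that is, to classes defined by implications between equations. We answer this question. The description holds for every subquasivariety of a proper variety, and it fails for every other quasivariety. We do not list the quasivarieties over an infinite sequence. We prove instead that the lattice they form involves the quasivariety lattice of every countable similarity type. We also classify all varieties in the richer language that contains the binary meet.

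The radicals and condition~\eqref{Eq:W} are Wehrung's, and we use several of his structural lemmas, but not his classification. The remaining sections are arranged as follows.

\textbf{Section~\ref{S:Basic}} fixes notation and states the results that we quote.

In \textbf{Section~\ref{S:Index}} we show that a finitely generated bias of finite index is a finite product of biases $\M_n(G)$. A short approximation argument also extends the residual finiteness of free biases \cite[Theorem~3.8]{WVar} to the language with meets.

In \textbf{Section~\ref{S:Rad}} we compute the radicals of the quasivariety generated by an arbitrary class. This gives the positive half of our main theorem, and Wehrung's theorem follows as Corollary~\ref{C:Var}.

\textbf{Section~\ref{S:Meet}} treats Boolean inverse meet-semigroups. Universal classes replace quasivarieties, and a weaker condition replaces~\eqref{Eq:W}:

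\begin{all}{Theorem~\ref{T:Meet}}
The radicals define an isomorphism from the lattice of proper varieties of Boolean inverse meet-semigroups onto the lattice of finite sequences $(\cG_n)$ of universal classes of groups with the following property: if $nd\leq k$, then every group having a subgroup of index~$d$ in~$\cG_k$ belongs to~$\cG_n$.
\end{all}

In \textbf{Section~\ref{S:FB}} we transfer finite axiomatizability between a class and its radicals, and we deduce:

\begin{all}{Corollary~\ref{C:FB}}
Every finite bias has a finite basis of identities. It has a finite basis of quasi-identities iff all Sylow subgroups of its group of units are abelian.
\end{all}

\textbf{Sections~\ref{S:LEF}} and~\textbf{\ref{S:BG}} prepare the negative half. The first studies groups that are locally embeddable into finite groups. The second hides any such group in a bias, in a way that no radical detects.

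\textbf{Section~\ref{S:Fibers}} completes the proof of our main result. A lattice is \emph{Q-universal} if, for every countable similarity type, the lattice of all quasivarieties of algebras of that type is a homomorphic image of one of its sublattices.

\begin{all}{Theorem~\ref{T:Main}}
The map $\Rad$ is a complete lattice homomorphism from the lattice of all quasivarieties of biases onto the lattice of all admissible sequences of quasivarieties of groups. The fiber over a finite sequence is a singleton. The fiber over an infinite sequence is a Q-universal lattice, and it contains continuum many quasivarieties generated by factorizable monoids.
\end{all}

\section{Basic concepts}\label{S:Basic}

In an inverse semigroup we write $\dd(x)=x^{-1}x$ and $\rr(x)=xx^{-1}$, and~$\leq$ is the natural order. Two elements are \emph{orthogonal} if $x^{-1}y=xy^{-1}=0$. An inverse semigroup with zero is \emph{Boolean} if its idempotents form a generalized Boolean algebra and all orthogonal $x,y$ have a join $x\oplus y$. We write $e\sd f$ for the difference of two idempotents, and $x\sd y=x(\dd(x)\sd\dd(y))$ when $y\leq x$. With the additional operations
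\[
x\oslash y=(\rr(x)\sd\rr(y))\,x\,(\dd(x)\sd\dd(y)),\qquad x\spl y=(x\oslash y)\oplus y,
\]
Boolean inverse semigroups form the finitely based variety of \emph{biases}. Its homomorphisms are the semigroup homomorphisms that preserve $0$ and~$\oplus$ \cite[Chapter~3]{WBIS}. A monoid in this variety is \emph{factorizable} if each element lies below a unit. For an idempotent~$e$ of~$S$, we denote by $\U(S,e)$ the group $\{x\in S\mid\dd(x)=\rr(x)=e\}$.

A Boolean inverse meet-semigroup, or \emph{$\wedge$-bias}, is a bias in which all binary meets exist, with~$\wedge$ as an additional operation. These algebras form a finitely based variety, defined over biases by $x\wedge x=x$, $x\wedge y\leq x$, $x\wedge y\leq y$, and $(x\wedge y)z=xz\wedge yz$ (cf.~\cite{Leech}).

For a set~$\Omega$ and a group~$G$, let $\M_\Omega(G)$ be the set of $\Omega\times\Omega$ matrices over $G\sqcup\{0\}$ with at most one nonzero entry in each row and each column. It is a $\wedge$-bias, in which $x\wedge y$ retains the entries common to $x$ and~$y$. We identify its idempotents with the subsets of~$\Omega$. Each~$x$ induces a partial bijection~$\bar x$ of~$\Omega$, with $\bar x(j)=i$ iff $x_{i,j}\neq0$. For trivial~$G$ we obtain the symmetric inverse monoid~$\fI_\Omega$. For $\Omega=\{1,\dots,n\}$ with $n\geq1$ we write $\fI_n$ and $\M_n(G)$, and we call the latter a \emph{matrix bias}. It is factorizable, and $\U(\M_n(G),e)\cong G\wr\fS_d$ if~$e$ has $d$ elements.

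Let~$S$ be a bias and let~$\fp$ be an ultrafilter of its idempotents. Two elements $x,y$ with $\dd(x),\dd(y)\in\fp$ have the same \emph{germ} at~$\fp$ if $xe=ye$ for some $e\in\fp$. The germs form a groupoid whose objects are the ultrafilters. The germ of~$x$ at~$\fp$ goes from~$\fp$ to the ultrafilter generated by $x\fp x^{-1}$. A \emph{local bisection} is a set of arrows with pairwise distinct sources and pairwise distinct targets. We need the following part of noncommutative Stone duality \cite{Laws12,LaLe13}.

\begin{proposition}\label{P:Germs}
The map that sends each element to the set of its germs embeds~$S$ into the bias of all local bisections of its groupoid of germs. It turns existing binary meets into intersections.
\end{proposition}

We also quote \cite[Proposition~4.6, Lemma~7.2, Corollary~7.3]{WVar}.

\begin{proposition}\label{P:Quoted}\hfill
\begin{enumerate}[\upshape(1)]
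\item A bias with finitely many idempotents is a finite product of matrix biases.
\item A bias homomorphism on $\M_n(G)$ that sends some nonzero element to~$0$ is identically zero. Every other one has image isomorphic to $\M_n(G/N)$, for a normal subgroup~$N$ of~$G$.
\end{enumerate}
\end{proposition}

A \emph{quasi-identity} is a universally quantified implication from finitely many equations to one equation, and a \emph{quasivariety} is a class defined by quasi-identities. The following facts are standard \cite{Gorb}. Quasivarieties are the classes closed under isomorphisms, subalgebras, products, and directed colimits. The quasivariety $\Q(\cC)$ generated by~$\cC$ consists of the algebras embeddable into products of ultraproducts of members of~$\cC$. In particular, the join $\cK\vee\cL$ of two quasivarieties consists of the algebras embeddable into some $K\times L$ with $K\in\cK$ and $L\in\cL$. A \emph{universal class} is a class closed under isomorphisms, subalgebras, and ultraproducts.

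\emph{For groups only}, we count the empty class as a variety and as a quasivariety, and we set $\Q(\es)=\es$. The closure properties above yield the following at once.

\begin{lemma}\label{L:Functor}
Let~$F$ be a functor from groups to a variety. Suppose that $F$ preserves embeddings and directed colimits, and that $F(\prod_iG_i)\to\prod_iF(G_i)$ is one-to-one for every nonempty family $(G_i)$. Then $\{G\mid F(G)\in\cQ\}$ is a quasivariety of groups, for every quasivariety~$\cQ$.
\end{lemma}

This applies to $F=\M_n$, so the radicals of a quasivariety of biases are quasivarieties of groups.

\section{Frames and biases of finite index}\label{S:Index}

Our goal here is Proposition~\ref{P:Local}, the local structure theorem behind all the positive results. We begin with an equational form of the homogeneous sequences of \cite[Section~4]{WVar}.

\begin{definition}
An \emph{$n$-frame} in a bias~$S$ is a sequence $c=(c_1,\dots,c_n)$ such that $\dd(c_i)=c_1$ for all~$i$, and $c_i^{-1}c_j=0$ for $i\neq j$. It is \emph{nonzero} if $c_1\neq0$. The \emph{index} of a class of biases is the supremum of all~$n$ such that some member has a nonzero $n$-frame (and~$0$ if there is no such~$n$).
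\end{definition}

By \cite[Corollary~9.6]{WVar}, this is the index used in that paper. Having index at most~$h$ is expressed by the quasi-identity
\begin{equation}\label{Eq:Index}
c\text{ is an }(h+1)\text{-frame}\quad\Longrightarrow\quad c_1=0.
\end{equation}

\begin{lemma}\label{L:Frame}
Let~$c$ be a nonzero $n$-frame in~$S$ and let~$G$ be a subgroup of $\U(S,c_1)$. Then $(g_{i,j})\mapsto\bigoplus_{i,j}c_ig_{i,j}c_j^{-1}$ is a bias embedding $\M_n(G)\to S$. It preserves meets if~$S$ is a $\wedge$-bias and $g\wedge c_1=0$ for every $g\in G\setminus\{c_1\}$.
\end{lemma}

\begin{proof}
Set $e=\bigoplus_i\rr(c_i)$. By \cite[Lemma~4.2]{WVar} and its proof, the given formula is an isomorphism from the bias of $n\times n$ generalized rook matrices over $c_1Sc_1$ onto $eSe$. Restrict it to matrices over the sub-bias $G\cup\{0\}$.

Meets distribute over orthogonal joins, by Proposition~\ref{P:Germs}. Moreover, $c_igc_j^{-1}\wedge c_kg'c_l^{-1}$ is zero if $(i,j)\neq(k,l)$, and equals $c_ig(c_1\wedge g^{-1}g')c_j^{-1}$ otherwise. The second assertion follows.
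\end{proof}

Taking~$G$ trivial, we see that a quasivariety of biases, or of $\wedge$-biases, contains~$\fI_n$ iff its index is at least~$n$.

\begin{lemma}\label{L:Rep}
Every bias~$S$ has a separating family of homomorphisms $\pi_i\colon S\to\M_{\Omega_i}(G_i)$ that preserve existing binary meets. If~$S$ has finite index~$h$, then we may take each~$\pi_i$ surjective, with $1\leq|\Omega_i|\leq h$.
\end{lemma}

\begin{proof}
The local bisections of a connected groupoid with object set~$\Omega$ and vertex group~$G$ form a copy of $\M_\Omega(G)$. So we obtain the~$\pi_i$ from Proposition~\ref{P:Germs}, by restricting to the connected components.

Let $\fp_1,\dots,\fp_n$ be distinct objects of one component, and choose pairwise orthogonal idempotents $e_j\in\fp_j$. Choose~$x_j$ whose germ at~$\fp_1$ has target~$\fp_j$, with $x_1=e_1$. The product~$e$ of all $\dd(e_jx_j)$ lies in~$\fp_1$, so $(e_jx_je\mid1\leq j\leq n)$ is a nonzero $n$-frame. Hence $n\leq h$.

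Now let $\fp_1,\dots,\fp_n$ be all the objects of the component. A local bisection of it consists of germs of elements~$y_j$, going from~$\fp_j$ to~$\fp_{\sigma(j)}$, where~$\sigma$ is a partial bijection. This bisection is the image of $\bigoplus_je_{\sigma(j)}y_je_j$.
\end{proof}

\begin{proposition}\label{P:Local}
Every finitely generated bias~$S$ of finite index is a finite product of matrix biases.
\end{proposition}

\begin{proof}
Let~$h$ be the index. In the notation of Lemma~\ref{L:Rep}, the maps $x\mapsto\overline{\pi_i(x)}$ may be viewed as homomorphisms $S\to\fI_h$, and they separate the idempotents of~$S$. Since~$S$ is finitely generated, there are only finitely many homomorphisms $S\to\fI_h$. Thus~$S$ has finitely many idempotents, and Proposition~\ref{P:Quoted}(1) applies.
\end{proof}

Call an identity \emph{nontrivial} if it fails in some bias, or in some $\wedge$-bias, according to the language. For biases, the next result is in~\cite{WVar}. Our proof restricts partial maps to finite sets, a device used for other algebras of partial functions in~\cite{HJM}.

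\begin{proposition}\label{P:RF}
Every nontrivial identity of biases or of $\wedge$-biases fails in some~$\fI_n$. A quasivariety of biases or of $\wedge$-biases has finite index iff it satisfies a nontrivial identity.
\end{proposition}

\begin{proof}
The action $x\cdot(j,g)=(\bar x(j),x_{\bar x(j),j}\,g)$ embeds $\M_\Omega(G)$ into $\fI_{\Omega\times G}$ and preserves meets. By Lemma~\ref{L:Rep}, a nontrivial identity therefore fails in some~$\fI_\Omega$.

Say that a net $(x_\nu)$ in~$\fI_\Omega$ converges to~$x$ if, for each $p\in\Omega$, eventually $x_\nu(p)=x(p)$ and $x_\nu^{-1}(p)=x^{-1}(p)$. Here ``undefined'' counts as a value. All basic operations preserve convergence. Indeed, $(xy)(p)$ is determined by $y(p)$ and $x(y(p))$. The values at~$p$ of $x\wedge y$, $x\oslash y$, and $x\spl y$ are determined by $x(p)$, $y(p)$, and $y^{-1}(x(p))$. Inverses are handled symmetrically. Each~$x$ is the limit of the elements $x\cap(F\times F)\in\fI_F$, for finite $F\subseteq\Omega$. So an identity that holds in all these~$\fI_F$ holds in~$\fI_\Omega$. This proves the first assertion.

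A quasivariety of infinite index contains every~$\fI_n$, so it satisfies no nontrivial identity. One of index at most~$h\geq1$ satisfies $\dd(x^h)=\rr(x^h)$, by Lemma~\ref{L:Rep}: in $\M_k(G)$ with $k\leq h$, both sides are the union of the cycles of~$\bar x$. This identity fails in~$\fI_{h+1}$.
\end{proof}

In particular, free $\wedge$-biases are residually finite. Since the variety is finitely based, their word problem is decidable by McKinsey's argument~\cite{McK43}.

\section{The radicals of a quasivariety}\label{S:Rad}

This section classifies the quasivarieties of finite index. The key point is that the groups attached to frames can be controlled by quasi-identities, whatever the index.

\begin{notation}
For a class~$\cC$ of biases, $\Fr_n\cC$ is the class of all groups $\U(S,c_1)$, where $S\in\cC$ and~$c$ is a nonzero $n$-frame in~$S$. For a sequence $\vec\cG=(\cG_n)$ of classes of groups, $\Mat\vec\cG$ is the quasivariety generated by all $\M_k(G)$ with $k\geq1$ and $G\in\cG_k$.
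\end{notation}

In $\M_k(G)$, the ranges of the members of a nonzero $n$-frame are $n$ disjoint sets of a common size~$d\geq1$, and any such sets occur. So, up to isomorphism,
\begin{equation}\label{Eq:Fr}
\Fr_n\{\M_k(G)\}=\{G\wr\fS_d\mid d\geq1,\ nd\leq k\}.
\end{equation}

\begin{lemma}\label{L:RadGen}
$\Rad_n\Q(\cC)=\Q(\Fr_n\cC)$, for every class~$\cC$ of biases.
\end{lemma}

\begin{proof}
Set $\cG=\Q(\Fr_n\cC)$. By Lemma~\ref{L:Frame}, the quasivariety $\Rad_n\Q(\cC)$ contains $\Fr_n\cC$, and hence~$\cG$.

For the converse, we claim that the biases~$S$ with $\Fr_n\{S\}\subseteq\cG$ form a quasivariety. If $\cG=\es$, use~\eqref{Eq:Index} with $h=n-1$. Otherwise, to each quasi-identity $\&_i\,u_i(\vec y)=1\Rightarrow v(\vec y)=1$ of~$\cG$ associate the quasi-identity
\[
\bigl(c\text{ is an }n\text{-frame},\ \text{all }\dd(y_j)=\rr(y_j)=c_1,\ \text{all }u_i(\vec y)=c_1\bigr)
\ \Longrightarrow\ v(\vec y)=c_1.
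\]
These implications hold automatically when $c_1=0$, so they define the class in question. That class contains~$\cC$, and thus~$\Q(\cC)$. If $\M_n(G)\in\Q(\cC)$, then $G\in\cG$ by~\eqref{Eq:Fr}.
\end{proof}

An admissible sequence is descending, as one sees by taking $d=1$ in~\eqref{Eq:W}. So all terms of an infinite admissible sequence are nonempty. By Lemma~\ref{L:RadGen}, the sequence $\Rad\cQ$ is finite iff~$\cQ$ has finite index.

\begin{theorem}\label{T:Rad}\hfill
\begin{enumerate}[\upshape(1)]
\item The map $\Rad$ sends the quasivarieties of biases onto the admissible sequences of quasivarieties of groups. It preserves arbitrary meets and joins, computed componentwise.
\item The least quasivariety with a given radical sequence~$\vec\cG$ is $\Mat\vec\cG$.
\item Every quasivariety~$\cQ$ of finite index equals $\Mat\Rad\cQ$.
\end{enumerate}
Hence $\Rad$ is a lattice isomorphism from the quasivarieties of biases that satisfy a nontrivial identity onto the finite admissible sequences of quasivarieties of groups.
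\end{theorem}

\begin{proof}
(1), (2). Meets are intersections, and they are clearly preserved. Joins are preserved by Lemma~\ref{L:RadGen}. That lemma and~\eqref{Eq:Fr} show that $\Rad\cQ$ is admissible. They also show that $\Rad_n\Mat\vec\cG$ is generated by the groups $G\wr\fS_d$ with $G\in\cG_k$ and $nd\leq k$. If~$\vec\cG$ is an admissible sequence of quasivarieties, these groups lie in~$\cG_n$ and include all its members. Thus $\Rad\Mat\vec\cG=\vec\cG$. The containment $\Mat\Rad\cQ\subseteq\cQ$ holds by definition.

(3). Let $S\in\cQ$ be finitely generated. By Proposition~\ref{P:Local}, it is a finite product of matrix biases. Each factor embeds into~$S$, by putting~$0$ in the other coordinates, so it belongs to~$\cQ$. Hence $S\in\Mat\Rad\cQ$. Every member of~$\cQ$ is a directed union of such biases.

The last sentence of the theorem now follows from Proposition~\ref{P:RF}.
\end{proof}

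Wehrung's classification is the restriction of this isomorphism to varieties:

\begin{corollary}\label{C:Var}
A quasivariety~$\cQ$ of finite index is a variety iff all its radicals are varieties.
\end{corollary}

\begin{proof}
The functor~$\M_n$ preserves surjections, so the condition is necessary. Assume that it holds, and let~$\varphi$ be a homomorphism defined on $S\in\cQ$. To prove that $\varphi(S)\in\cQ$, we may assume that~$S$ is finitely generated. Then~$S$ is a finite product of biases $S_i=\M_{n_i}(G_i)\in\cQ$. The images of their identity elements are orthogonal central idempotents of~$\varphi(S)$ with join~$1$, so $\varphi(S)\cong\prod_i\varphi(S_i)$. By Proposition~\ref{P:Quoted}(2), each factor is trivial or isomorphic to some $\M_{n_i}(G_i/N_i)$. Hence it belongs to~$\cQ$.
\end{proof}

\section{Varieties of Boolean inverse meet-semigroups}\label{S:Meet}

We now classify the varieties of $\wedge$-biases. Their radicals are defined as before, with $\M_n(G)$ carrying its meet. In index one, the result is essentially an instance of McKenzie's correspondence between universal classes and discriminator varieties~\cite{McK75}; see also Jackson's work on flat extensions of groups~\cite{Jack}.

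\begin{lemma}\label{L:Simple}
A homomorphism~$\varphi$ of $\wedge$-biases defined on $\M_n(G)$ is either zero or one-to-one.
\end{lemma}

\begin{proof}
If $x\neq y$ and $\varphi(x)=\varphi(y)$, then one of $x\sd(x\wedge y)$ and $y\sd(x\wedge y)$ is a nonzero element sent to~$0$. Apply Proposition~\ref{P:Quoted}(2).
\end{proof}

\begin{lemma}\label{L:Embed}
The $\wedge$-bias $\M_n(G)$ embeds into $\M_k(H)$ iff~$G$ has a subgroup of index at most $k/n$ that embeds into~$H$.
\end{lemma}

\begin{proof}
Let~$\varphi$ be an embedding. The matrix units in the first column of $\M_n(G)$ form a nonzero $n$-frame~$c$, and we identify~$G$ with $\U(\M_n(G),c_1)$. The set $E=\varphi(c_1)$ is nonempty and $n|E|\leq k$. The group~$G$ acts on~$E$ through~$\varphi$, and the stabilizer~$G_0$ of a point $i\in E$ has index at most~$|E|$. The map $g\mapsto\varphi(g)_{i,i}$ is a homomorphism $G_0\to H$. For $g\neq c_1$ we have $\varphi(g)\wedge E=\varphi(g\wedge c_1)=0$, so $\varphi(g)_{i,i}\neq1$. Thus this homomorphism is one-to-one.

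Conversely, let~$G_0$ have index $d\leq k/n$ in~$G$, and regard it as a subgroup of~$H$ as well. Let $t_1,\dots,t_d$ represent its left cosets. Define $\mu(g)_{i,j}$ to be $t_i^{-1}gt_j$ if this element lies in~$G_0$, and~$0$ otherwise. This is the monomial representation. It embeds~$G$ into $\U(\M_k(H),E)$, where $E=\{1,\dots,d\}$. For $g\neq1$, no diagonal entry of~$\mu(g)$ equals~$1$, so $\mu(g)\wedge E=0$. Extend~$E$ to an $n$-frame and apply Lemma~\ref{L:Frame}.
\end{proof}

Proposition~\ref{P:Local} concerns generation in the language of biases. We therefore apply it to sub-biases that need not be closed under meets.

\begin{proposition}\label{P:Prim}
Every quasivariety of $\wedge$-biases of finite index is a variety.
\end{proposition}

\begin{proof}
Let~$S$ have finite index and let $\pi\colon S\to T$ be a surjective homomorphism of $\wedge$-biases. We show that each quasi-identity $\&_i\,p_i=q_i\Rightarrow p=q$ valid in~$S$ is valid in~$T$. Take a tuple of~$T$ satisfying the premises, and lift it to a tuple~$\vec x$ of~$S$.

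Let~$S_0$ be the sub-\emph{bias} generated by the values at~$\vec x$ of all subterms of $p$, $q$, and the terms $p_i\wedge q_i$. By Proposition~\ref{P:Local}, it is a finite product of matrix biases. Let~$e$ be the central idempotent of~$S_0$ that is~$0$ on the factors annihilated by~$\pi$ and~$1$ on the others. By Proposition~\ref{P:Quoted}(2),
\begin{equation}\label{Eq:Cut}
\pi(ze)=\pi(z),\qquad\text{and}\qquad\pi(z)=0\ \Rightarrow\ ze=0,\qquad\text{for all }z\in S_0.
\end{equation}
The map $z\mapsto ze$ is a bias endomorphism of~$S_0$, and $(z\wedge z')e=ze\wedge z'e$ holds in~$S$. By induction, $t(\vec xe)=t(\vec x)e$ for each of the subterms~$t$ above.

Put $m_i=p_i(\vec x)\wedge q_i(\vec x)\in S_0$. The elements $p_i(\vec x)\sd m_i$ and $q_i(\vec x)\sd m_i$ of~$S_0$ are sent to~$0$ by~$\pi$. So~\eqref{Eq:Cut} gives $p_i(\vec xe)=m_ie=q_i(\vec xe)$ for all~$i$. Hence $p(\vec xe)=q(\vec xe)$, and we conclude by applying~$\pi$.
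\end{proof}

\begin{definition}
A sequence $(\cG_n)$ of classes of groups is \emph{inductive} if, whenever $nd\leq k$, every group having a subgroup of index~$d$ in~$\cG_k$ belongs to~$\cG_n$.
\end{definition}

\begin{theorem}\label{T:Meet}
The map $\Rad$ is an isomorphism from the lattice of proper varieties of $\wedge$-biases onto the lattice of finite inductive sequences of universal classes of groups.
\end{theorem}

\begin{proof}
Let~$\cV$ be a proper variety. It has finite index by Proposition~\ref{P:RF}, so $\Rad\cV$ is finite. The functor~$\M_n$ preserves embeddings and commutes with ultraproducts, so the radicals are universal classes. The sequence is inductive by Lemma~\ref{L:Embed}. By Lemma~\ref{L:Rep}, $\cV$ is generated by its matrix members. Therefore $\Rad$ is an order-embedding.

Now let $(\cG_n)$ be a finite inductive sequence of universal classes. Let~$\cC$ consist of the $\wedge$-biases $\M_k(H)$ with $H\in\cG_k$. Only finitely many~$k$ occur, so~$\cC$ is closed under ultraproducts, up to isomorphism. The class~$\cV$ of $\wedge$-biases embeddable into products of members of~$\cC$ is thus a quasivariety. It has finite index by~\eqref{Eq:Index}, so it is a proper variety by Proposition~\ref{P:Prim}.

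Clearly $\cG_n\subseteq\Rad_n\cV$. If $\M_n(G)\in\cV$, then by Lemma~\ref{L:Simple} it embeds into a single $\M_k(H)\in\cC$. By Lemma~\ref{L:Embed}, $G$ has a subgroup of index at most~$k/n$ in~$\cG_k$. Hence $G\in\cG_n$.
\end{proof}

The lattice operations on these sequences are componentwise union and intersection. An inductive sequence need not be admissible. For example, the first radical of the variety of $\wedge$-biases generated by~$\fI_3$ consists of the groups of order at most~$3$, and so omits~$\fS_3$.

\section{Finite bases}\label{S:FB}

In this section, compactness turns the preceding classifications into finite basis theorems.

\begin{theorem}\label{T:FB}
Let~$\cK$ be a quasivariety of biases, a variety of biases, or a variety of $\wedge$-biases, and suppose that it has finite index. Then~$\cK$ is finitely based iff each of its radicals is finitely axiomatizable.
\end{theorem}

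\begin{proof}
An element of $\M_n(G)$ is specified by one of finitely many partial bijections together with a tuple from~$G$. In these coordinates, the operations are definable in~$G$, uniformly. So each first-order sentence~$\sigma$ has a translation~$\sigma^{(n)}$ such that $\M_n(G)\models\sigma$ iff $G\models\sigma^{(n)}$. If a set~$\Sigma$ defines~$\cK$, then~$\Sigma^{(n)}$ defines $\Rad_n\cK$ among groups. This proves necessity.

Conversely, let~$h$ be the index of~$\cK$, and let~$\Sigma$ be a basis of quasi-identities or identities, as appropriate. By compactness, there is a finite $\Sigma_0\subseteq\Sigma$ such that $\Sigma_0^{(n)}$ defines $\Rad_n\cK$ for all $n\leq h+1$. Since $\Rad_{h+1}\cK=\es$, the class defined by~$\Sigma_0$ has finite index and the same radicals as~$\cK$. It equals~$\cK$ by Theorem~\ref{T:Rad} or Theorem~\ref{T:Meet}.
\end{proof}

We use two classical theorems. Every finite group has a finite basis of identities (Oates and Powell~\cite{OaPo}). A finite group has a finite basis of quasi-identities iff all its Sylow subgroups are abelian (Ol'shanski\u{\i}~\cite{Olsh}).

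\begin{corollary}\label{C:FB}
Every finite bias~$S$ has a finite basis of identities. It has a finite basis of quasi-identities iff all Sylow subgroups of its group of units are abelian. In particular, the quasi-identities of~$\fI_n$ are finitely based iff $n\leq3$.
\end{corollary}

\begin{proof}
Write $S=\prod_i\M_{n_i}(G_i)$. For $n\leq\max_in_i$, set
\[
W_n=\prod_{n_i\geq n}G_i\wr\fS_{\lfloor n_i/n\rfloor}.
\]
Then~$W_1$ is the group of units of~$S$, and each~$W_n$ embeds into it. By Lemma~\ref{L:RadGen} and~\eqref{Eq:Fr}, the nonempty radicals of~$\Q(S)$ are the classes $\Q(W_n)$. By \cite[Lemma~10.3]{WVar}, those of the variety generated by~$S$ are the varieties generated by the~$W_n$. Apply Theorem~\ref{T:FB} and the two theorems just quoted.
\end{proof}

The assertion about identities is not stated in~\cite{WVar}, but it needs only the classification proved there. By contrast, for $n\geq2$ the identities of~$\fI_n$ in the language $\{\wedge,\cdot\}$ are not finitely based \cite{GuVo}; see \cite{ShYu} for other finite inverse semigroups in that language.

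\section{Quasivarieties of LEF groups}\label{S:LEF}

Let $\LEF$ be the quasivariety generated by the finite groups. Its members are the groups locally embeddable into finite groups, in the sense of~\cite{VeGo}. We show here that the lattice $\Lq(\LEF)$ of its nonempty subquasivarieties is Q-universal. This notion goes back to Sapir~\cite{Sapir}, who considered finite types. Nurakunov~\cite{Nura} proved a comparable result for pointed abelian groups. We have no reference for the statement needed here, so we give a proof.

Let~$P$ be the set of primes. Let~$\bS$ be the lattice of those sets of subsets of~$P$ that contain~$P$ and are closed under intersections and directed unions. It has $2^{\aleph_0}$ elements. For $\cA,\cB\in\bS$, put $\cA\sqcap\cB=\{X\cap Y\mid X\in\cA,\ Y\in\cB\}$. Whenever this set belongs to~$\bS$, it is plainly the join of~$\cA$ and~$\cB$. The next lemma is an easy part of the Gorbunov--Tumanov representation of quasivariety lattices (see~\cite{Gorb}).

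\begin{lemma}\label{L:GT}
The lattice of all quasivarieties of algebras of a countable similarity type embeds into~$\bS$.
\end{lemma}

\begin{proof}
Let~$T$ be the term algebra on $\aleph_0$ variables, and identify $T\times T$ with~$P$. Send~$\cK$ to the set of congruences~$\theta$ with $T/\theta\in\cK$. This set belongs to~$\bS$, and it determines~$\cK$. The map preserves intersections. It sends $\vee$ to~$\sqcap$, by the description of joins in Section~\ref{S:Basic}.
\end{proof}

For distinct primes $p,q$, choose a primitive $q$-th root of unity $\zeta_{p,q}$ in the algebraic closure of~$\FF_p$, and put $\zeta_{p,p}=1$. Let~$K_p$ be the field $\FF_p[\zeta_{p,q}\mid q\in P]$, with unit element~$1_p$. Consider the additive group $N=\bigoplus_pK_p$. Let~$\alpha_q$ be the automorphism of~$N$ that multiplies each~$K_p$ by~$\zeta_{p,q}$. Since $\alpha_q^q$ is the identity and~$\alpha_q$ fixes~$1_q$, there is an extension $E_q=\langle N,t_q\rangle$ of~$N$ by $\ZZ/q\ZZ$ in which
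\[
t_qvt_q^{-1}=\alpha_q(v)\quad(v\in N),\qquad t_q^q=1_q.
\]
Let~$\Gamma$ be the free product of all~$E_q$, amalgamated over~$N$. Then~$N$ is normal, and $\Gamma/N$ is the free product of the groups $\ZZ/q\ZZ$. For $X\subseteq P$, set
\[
N_X=\bigoplus_{p\in X}K_p,\qquad\Gamma_X=\Gamma/N_X,\qquad V_X=N/N_X\cong\bigoplus_{p\notin X}K_p.
\]

\begin{lemma}\label{L:Gamma}\hfill
\begin{enumerate}[\upshape(1)]
\item The normal subgroups of~$\Gamma$ contained in~$N$ are exactly the~$N_X$.
\item Every~$\Gamma_X$ belongs to~$\LEF$.
\item For each finite $I\subseteq P$ and each $q\in P\setminus I$, there is a quasi-identity $\sigma_{I,q}$ that fails in~$\Gamma_X$ iff $I\subseteq X$ and $q\notin X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). A subgroup of~$N$ is the direct sum of its primary components. A subgroup of~$K_p$ stable under all~$\alpha_q$ is a $K_p$-subspace, so it is $0$ or~$K_p$.

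(2). The group $\Gamma_X$ is the amalgam of the groups $E_q/N_X$ over~$V_X$. Any finite subset lies in a subgroup $\Delta=\langle V,t_q\mid q\in F\rangle$, where $F$ is finite and~$V$ is a finite subgroup of~$V_X$. Taking for~$V$ a sum of finitely many finite subfields, we may assume that it is stable under~$\alpha_q$ and contains~$t_q^q$, for each $q\in F$. Each $\langle V,t_q\rangle$ is then finite and meets~$V_X$ in~$V$. By the normal form theorem, $\Delta$ is the amalgam of these finite groups over~$V$. Thus~$\Delta$ is virtually free \cite[Section~II.2.6]{Serre}, and hence residually finite. So~$\Gamma_X$ is a directed union of members of~$\LEF$.

(3). Write $I=\{p_1,\dots,p_k\}$ and $[y,v]=yvy^{-1}v^{-1}$. Let $\sigma_{I,q}$ be
\[
u^{q^2}=y_1^{p_1}=\dots=y_k^{p_k}=1\quad\Longrightarrow\quad[y_k,[\,\dots[y_1,u^q]\dots]]=1.
\]
If $I\subseteq X$ and $q\notin X$, then $u=t_q$ and $y_i=t_{p_i}$ satisfy the premises in~$\Gamma_X$. The commutator is the nonzero element $\prod_i(\zeta_{q,p_i}-1)$ of~$K_q$, so $\sigma_{I,q}$ fails.

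In the remaining cases, take any elements satisfying the premises. Torsion elements of the free product $\Gamma/N$ are conjugate into a factor. So~$u^q$ lies in the abelian normal subgroup~$V_X$, and so do all the successive commutators.

If $q\in X$, then~$V_X$ has no element of order~$q$, whence $u^q=1$. If some $p=p_i$ lies outside~$X$, then~$y_i$ is conjugate to some $vt_p^l$, with $v\in V_X$ and $0\leq l<p$. As~$\alpha_p$ is trivial on~$K_p$, the $K_p$-component of $(vt_p^l)^p$ is $l\cdot1_p$. This forces $l=0$, so $y_i\in V_X$ and the $i$-th commutator is trivial. In both cases $\sigma_{I,q}$ holds.
\end{proof}

\begin{proposition}\label{P:LEF}
The lattice~$\bS$ is a homomorphic image of a sublattice of $\Lq(\LEF)$. Hence $\Lq(\LEF)$ is Q-universal and has $2^{\aleph_0}$ elements.
\end{proposition}

\begin{proof}
The $\cH\in\Lq(\LEF)$ that contain $\Gamma/N$ form a sublattice. For such~$\cH$, set $\rho(\cH)=\{X\mid\Gamma_X\in\cH\}$. This set belongs to~$\bS$, and~$\rho$ preserves intersections.

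Let $X\in\rho(\cH\vee\cH')$. Then $N_X=A\cap A'$ for normal subgroups with $\Gamma/A\in\cH$ and $\Gamma/A'\in\cH'$. By Lemma~\ref{L:Gamma}(1), $A\cap N=N_Y$ and $A'\cap N=N_{Y'}$ for some $Y,Y'$, and then $X=Y\cap Y'$. Since $\Gamma/N$ lies in both quasivarieties, $Y\in\rho(\cH)$ and $Y'\in\rho(\cH')$. Thus $\rho(\cH\vee\cH')\subseteq\rho(\cH)\sqcap\rho(\cH')$. The reverse containment is clear, so~$\rho$ is a lattice homomorphism.

Given $\cA\in\bS$, let $\cH=\Q(\Gamma_X\mid X\in\cA)$. It lies in the domain of~$\rho$ by Lemma~\ref{L:Gamma}(2), and $\cA\subseteq\rho(\cH)$. Let $Y\notin\cA$. For finite $I\subseteq Y$, let~$I^*$ be the least member of~$\cA$ containing~$I$. The directed union of the~$I^*$ belongs to~$\cA$, so it contains~$Y$ properly. Choose~$I$ and $q\in I^*\setminus Y$. Then $\sigma_{I,q}$ holds in~$\cH$ and fails in~$\Gamma_Y$. Therefore $\rho(\cH)=\cA$.

The last assertion follows from Lemma~\ref{L:GT}.
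\end{proof}

\section{A factorizable bias attached to a group}\label{S:BG}

We construct a functor~$\B$ from groups to biases with two properties. If~$G$ is in~$\LEF$, then so are all subgroups of~$\B(G)$. Nevertheless, the quasi-identities of~$\B(G)$ detect those of~$G$, by means of a configuration that is trivial in every matrix bias.

For $x,y\in\M_\ZZ(G)$, write $x\approx y$ if $x$ and~$y$ differ in only finitely many entries. This is a bias congruence. Let~$s$ be the shift matrix, with $s_{j+1,j}=1$ for all~$j$. For $g\in G$, let $\lambda(g)$ be the diagonal matrix whose $j$-th entry is~$g$ for $j\geq0$ and~$1$ for $j<0$. Since $s\lambda(g)\approx\lambda(g)s$, the classes of the matrices $s^m\lambda(g)$ form a group isomorphic to $\ZZ\times G$. Together with zero, they form a sub-bias of the quotient. Its preimage is the bias
\[
\B(G)=\{x\in\M_\ZZ(G)\mid x\approx0\text{ or }x\approx s^m\lambda(g)\text{ for some }m\in\ZZ,\ g\in G\}.
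\]
Group homomorphisms act entrywise, and each matrix of~$\B(G)$ has only finitely many distinct entries. It follows that both~$\B$ and $G\mapsto\U(\B(G),1)$ satisfy the hypotheses of Lemma~\ref{L:Functor}.

The monoid $\B(G)$ is factorizable. Indeed, if $x\approx0$, then~$\bar x$ extends to a permutation of finite support. Otherwise~$\bar x$ agrees with a translation on a cofinite set, so its domain and its range have complements of the same finite size. In both cases, adding entries equal to~$1$ completes~$x$ to a unit of~$\B(G)$.

\begin{lemma}\label{L:BLEF}
If $G\in\LEF$, then $\U(\B(G),e)\in\LEF$ for every idempotent~$e$.
\end{lemma}

\begin{proof}
The embedding $y\mapsto y\oplus(1\sd e)$ reduces the problem to $e=1$. By Lemma~\ref{L:Functor}, we may assume that~$G$ is finite. The group of units acts faithfully on $Y=\ZZ\times G\times G$: a unit $u\approx s^m\lambda(g)$ acts by
\[
u(j,a,b)=(\bar u(j),\,u_{\bar u(j),j}\,a,\,gb).
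\]
For large~$|j|$, this is $(j+m,ga,gb)$ if $j>0$, and $(j+m,a,gb)$ if $j<0$. Define a permutation~$w$ of~$Y$ by $w(j,a,b)=(j,b^{-1}a,b)$ for $j\geq0$, and as the identity for $j<0$. Then $wuw^{-1}$ agrees, outside a finite set, with
\[
\tau_{m,g}\colon(j,a,b)\mapsto(j+m,a,gb).
\]
So the group of units embeds into the group~$W$ of all permutations $\sigma\tau_{m,g}$, where~$\sigma$ has finite support.

We approximate~$W$ as Vershik and Gordon~\cite{VeGo} do for the finitary symmetric group extended by the shift. Set $Y_r=(\ZZ/r\ZZ)\times G\times G$, and let $v=\sigma\tau\in W$. The permutation $\tau=\tau_{m,g}$ induces a permutation~$\tau_r$ of~$Y_r$. For large~$r$, the support of~$\sigma$ maps injectively to~$Y_r$, and~$\sigma$ is carried to a permutation~$\sigma_r$ fixing all other points. Put $v_r=\sigma_r\tau_r$.

The formula $\sigma\tau\sigma'\tau'=\sigma(\tau\sigma'\tau^{-1})\tau\tau'$ shows that $(vv')_r=v_rv'_r$ for all large~$r$. If~$v$ moves a point, then~$v_r$ moves its image for all large~$r$. Hence~$W$ embeds into an ultraproduct of finite symmetric groups.
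\end{proof}

\begin{definition}
Let~$e$ be an idempotent of a bias~$S$ and let $x\in eSe$. Set $a=e\sd\dd(x)$ and $b=e\sd\rr(x)$, and consider the group
\[
C(S,e,x)=\{y\in\U(S,e)\mid xy=yx\text{ and }ya=a\}.
\]
Its elements commute with~$x^{-1}$, and hence with~$b$. So $y\mapsto yb$ is a homomorphism from this group to $\U(S,b)$. Its image is the \emph{defect group} $D(S,e,x)$. For a class~$\cC$ of biases, $D(\cC)$ denotes the quasivariety generated by all defect groups of members of~$\cC$.
\end{definition}

\begin{lemma}\label{L:DGen}
$D(\Q(\cC))=D(\cC)$, for every nonempty class~$\cC$ of biases.
\end{lemma}

\begin{proof}
Consider a group quasi-identity $\&_i\,u_i(\vec y)=1\Rightarrow v(\vec y)=1$. It holds in all defect groups of~$S$ iff~$S$ satisfies
\[
\bigl(e^2=e,\ x=exe,\ \text{all }y_j\in C(S,e,x),\ \text{all }u_i(\vec y)b=b\bigr)\ \Longrightarrow\ v(\vec y)b=b.
\]
This is a quasi-identity of biases, so it passes from~$\cC$ to~$\Q(\cC)$.
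\end{proof}

\begin{lemma}\label{L:Defect}\hfill
\begin{enumerate}[\upshape(1)]
\item All defect groups of a matrix bias are trivial.
\item Every defect group of~$\B(G)$ embeds into a power of~$G$, and~$G$ embeds into one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$S$ be $\M_n(G)$ or~$\B(G)$, let $y\in C(S,e,x)$, and let $i\in b$. The points $i,\bar x(i),\bar x^2(i),\dots$ are distinct, because~$\bar x$ is injective and~$i$ is not in its range.

Suppose that this sequence stops, say at $\bar x^k(i)\in a$. Then~$i$ belongs to the idempotent $f=x^{-k}ax^k$. As~$y$ commutes with $x^{-1}$ and $ya=a$, we have $yf=f$. Hence $y_{i,i}=1$. In a matrix bias the sequence always stops, and this proves~(1).

Suppose that $S=\B(G)$ and that the sequence is infinite. Then $x\not\approx0$, so~$b$ is finite and $y\approx s^m\lambda(g)$ for some $m,g$. Since~$\bar y$ permutes~$b$, some positive power of~$\bar y$ fixes~$i$. That power fixes the infinitely many points $\bar x^k(i)$, which forces $m=0$. Thus~$\bar y$ itself fixes some $\bar x^k(i)$. From $\bar x^k\bar y(i)=\bar y\bar x^k(i)=\bar x^k(i)$ we get $\bar y(i)=i$. In all cases, then, $yb$ is diagonal. So $D(S,e,x)$ embeds into~$G^b$.

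Finally, take $e=1$, and let~$x$ be the matrix~$s$ with its $(0,-1)$ entry replaced by~$0$. Then $a=\{-1\}$ and $b=\{0\}$. Each $\lambda(g)$ belongs to $C(\B(G),1,x)$, and $g\mapsto\lambda(g)b$ embeds~$G$ into the defect group.
\end{proof}

\section{The fibers of the radical map}\label{S:Fibers}

We can now put the two halves together. By Theorem~\ref{T:Rad}(1), the quasivarieties with a given radical sequence form an interval, which we call the \emph{fiber} over that sequence.

\begin{theorem}\label{T:Main}
The map $\Rad$ is a complete lattice homomorphism from the lattice of all quasivarieties of biases onto the lattice of all admissible sequences of quasivarieties of groups. Let~$\vec\cG$ be such a sequence.
\begin{enumerate}[\upshape(1)]
\item If~$\vec\cG$ is finite, then its fiber consists of $\Mat\vec\cG$ alone.
\item If~$\vec\cG$ is infinite, then its fiber is Q-universal and has $2^{\aleph_0}$ elements. Moreover, $2^{\aleph_0}$ of them are generated by factorizable monoids.
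\end{enumerate}
\end{theorem}

\begin{proof}
Only~(2) goes beyond Theorem~\ref{T:Rad}. Every~$\cG_k$ contains the trivial group, so by~\eqref{Eq:W} every~$\cG_n$ contains all~$\fS_d$. Hence $\LEF\subseteq\cG_n$ for all~$n$.

For a quasivariety~$\cQ$ of biases, set $R(\cQ)=\{G\mid\B(G)\in\cQ\}$. This is a quasivariety by Lemma~\ref{L:Functor}, and $R(\cQ)\subseteq D(\cQ)$ by Lemma~\ref{L:Defect}(2). Both $R$ and~$D$ preserve the order. Furthermore, $R$ preserves meets, while~$D$ preserves joins by Lemma~\ref{L:DGen}.

Let~$\Phi$ be the set of all~$\cQ$ in the fiber such that $R(\cQ)=D(\cQ)\subseteq\LEF$. For $\cQ,\cQ'\in\Phi$, we have
\begin{align*}
D(\cQ\vee\cQ')&=D(\cQ)\vee D(\cQ')=R(\cQ)\vee R(\cQ')\subseteq R(\cQ\vee\cQ'),\\
D(\cQ\cap\cQ')&\subseteq D(\cQ)\cap D(\cQ')=R(\cQ)\cap R(\cQ')=R(\cQ\cap\cQ').
\end{align*}
Since $R\subseteq D$, equality holds throughout. Thus~$\Phi$ is a sublattice of the fiber, and $D\colon\Phi\to\Lq(\LEF)$ is a lattice homomorphism.

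Given $\cH\in\Lq(\LEF)$, let~$\cQ_\cH$ be generated by the factorizable monoids
\[
\M_k(G)\quad(k\geq1,\ G\in\cG_k)\qquad\text{and}\qquad\B(H)\quad(H\in\cH).
\]
By Lemma~\ref{L:BLEF}, $\Fr_n\{\B(H)\}\subseteq\LEF\subseteq\cG_n$ for all $H\in\cH$. So Lemma~\ref{L:RadGen} and~\eqref{Eq:Fr} give $\Rad\cQ_\cH=\vec\cG$. Lemmas~\ref{L:DGen} and~\ref{L:Defect} give
\[
\cH\subseteq R(\cQ_\cH)\subseteq D(\cQ_\cH)=\cH.
\]
Hence $\cQ_\cH\in\Phi$, and~$D$ maps~$\Phi$ onto $\Lq(\LEF)$.

The relation ``is a homomorphic image of a sublattice of'' is transitive. So Proposition~\ref{P:LEF} shows that the fiber is Q-universal, and that there are $2^{\aleph_0}$ distinct quasivarieties~$\cQ_\cH$. The fiber cannot be larger, because the language is countable.
\end{proof}

Combining this with Proposition~\ref{P:RF}, we obtain the exact scope of the classification by radicals.

\begin{corollary}
A quasivariety of biases is the only quasivariety with its sequence of radicals iff it satisfies a nontrivial identity.
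\end{corollary}

\begin{thebibliography}{99}

\bibitem{Gorb}
V.~A. Gorbunov, \emph{Algebraic Theory of Quasivarieties}, Consultants Bureau, New York, 1998.

\bibitem{GuVo}
S.~V. Gusev and M.~V. Volkov, \emph{Semiring identities of finite inverse semigroups}, arXiv:2204.10514.

\bibitem{HJM}
R. Hirsch, M. Jackson, and S. Mikul\'as, \emph{The algebra of functions with antidomain and range}, J. Pure Appl. Algebra \textbf{220} (2016), 2214--2239.

\bibitem{Jack}
M. Jackson, \emph{Flat algebras and the translation of universal Horn logic to equational logic}, J. Symbolic Logic \textbf{73} (2008), 90--128.

\bibitem{Laws12}
M.~V. Lawson, \emph{Non-commutative Stone duality: inverse semigroups, topological groupoids and $C^*$-algebras}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250058.

\bibitem{LaLe13}
M.~V. Lawson and D.~H. Lenz, \emph{Pseudogroups and their \'etale groupoids}, Adv. Math. \textbf{244} (2013), 117--170.

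\bibitem{Leech}
J. Leech, \emph{Inverse monoids with a natural semilattice ordering}, Proc. London Math. Soc. (3) \textbf{70} (1995), 146--182.

\bibitem{McK75}
R. McKenzie, \emph{On spectra, and the negative solution of the decision problem for identities having a finite nontrivial model}, J. Symbolic Logic \textbf{40} (1975), 186--196.

\bibitem{McK43}
J.~C.~C. McKinsey, \emph{The decision problem for some classes of sentences without quantifiers}, J. Symbolic Logic \textbf{8} (1943), 61--76.

\bibitem{Nura}
A.~M. Nurakunov, \emph{Quasivariety lattices of pointed Abelian groups}, Algebra Logic \textbf{53} (2014), 238--257.

\bibitem{OaPo}
S. Oates and M.~B. Powell, \emph{Identical relations in finite groups}, J. Algebra \textbf{1} (1964), 11--39.

\bibitem{Olsh}
A.~Yu. Ol'shanski\u{\i}, \emph{Conditional identities in finite groups}, Siberian Math. J. \textbf{15} (1974), 1000--1003.

\bibitem{Sapir}
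M.~V. Sapir, \emph{The lattice of quasivarieties of semigroups}, Algebra Universalis \textbf{21} (1985), 172--180.

\bibitem{Serre}
J.-P. Serre, \emph{Trees}, Springer, Berlin, 1980.

\bibitem{ShYu}
X. Shao and M. Yue, \emph{Finite bases for Brandt semirings and naturally semilattice-ordered inverse semigroups}, arXiv:2610.12014.

\bibitem{VeGo}
A.~M. Vershik and E.~I. Gordon, \emph{Groups that are locally embeddable in the class of finite groups}, St. Petersburg Math. J. \textbf{9} (1998), 49--67.

\bibitem{WBIS}
F. Wehrung, \emph{Refinement Monoids, Equidecomposability Types, and Boolean Inverse Semigroups}, Lecture Notes in Math., vol.~2188, Springer, 2017.

\bibitem{WVar}
F. Wehrung, \emph{Varieties of Boolean inverse semigroups}, J. Algebra \textbf{511} (2018), 114--147. Statement numbers refer to arXiv:1610.07447.

\end{thebibliography}

\end{document}
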